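\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ques}[teor]{Question}

\begin{document}

\title{Almost transitive Banach spaces with countably many isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le p<\infty$, $p\neq2$, we construct an infinite-dimensional subspace of $L_p$ which is almost transitive and has only countably many linear isometries. Its isometry group is discrete, and can be taken to be $\{-1,1\}\times(H*\mathbb F_\infty)$ for any countable group $H$. We also construct a discrete, locally finite group of isometries of a separable Banach space with dense orbits on the unit sphere. These results answer two questions of Antunes, Ferenczi, Grivaux and Rosendal.
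\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to find out how small the isometry group of an almost transitive Banach space can be. We shall see that it can be countable and discrete, even for a uniformly convex space.

\subsection{Almost transitive spaces}
All spaces are real. We write $S_X$ for the unit sphere of a Banach space $X$, and $\Isom(X)$ for its group of surjective linear isometries. The strong and weak operator topologies are denoted by SOT and WOT. The space $X$ is \emph{transitive} if $\Isom(X)$ has a single orbit on $S_X$, and \emph{almost transitive} if its orbits are dense in $S_X$. Mazur's rotation problem asks whether every separable transitive space is a Hilbert space. We do not settle that problem here; our results concern its almost transitive counterpart. See \cite{BR,CFR} for surveys.

Almost transitive spaces are abundant. They include $L_p=L_p[0,1]$ for $1\le p<\infty$ and the Gurarij space, and Lusky \cite{Lu} proved that every separable space is $1$-complemented in a separable almost transitive one. The classical examples owe their almost transitivity to a very large group. For instance, a single orbit contains all the unit vectors of full support in $L_p$, or all the smooth unit vectors of the Gurarij space.

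\subsection{Countable isometry groups}
Spaces with few isometries are usually obtained by renorming. Bellenot \cite{Be} and Jarosz \cite{J} produced norms whose only isometries are $\pm\Id$. Ferenczi and Galego \cite{FG}, and then Ferenczi and Rosendal \cite{FR}, realized prescribed groups as isometry groups by adding spikes to the unit ball along discrete orbits. This method cannot lead to almost transitive spaces: a group with dense orbits on the sphere determines the norm up to a constant, so there is nothing left to perturb.

Our main result shows that the two phenomena are nevertheless compatible. We denote by $\mathbb F_\infty$ the free group on countably infinitely many generators.

\begin{teor}\label{main}
Let $1\le p<\infty$, $p\ne2$, let $H$ be a countable group, possibly trivial, and let $G=H*\mathbb F_\infty$. There exists an infinite-dimensional closed subspace $X$ of $L_p$ such that:
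\begin{enumerate}[\rm(a)]
\item $X$ is almost transitive;
\item $\Isom(X)$ is isomorphic to $\{-1,1\}\times G$, and is discrete for the WOT, hence also for the SOT;
\item every linear isometry from $X$ into $X$ is surjective.
\end{enumerate}
\end{teor}

To our knowledge, no infinite-dimensional almost transitive space with a countable isometry group was known. Every orbit of $S_X$ is dense and countable, so none of them is comeagre. Moreover $\Isom(X)$ is a countable maximal bounded subgroup of $\mathrm{GL}(X)$.

The space is built by gluing copies of one $3$-dimensional space along lines. Obtaining almost transitivity by repeated amalgamation is an idea of Lusky \cite{Lu}. The amalgam we use is, up to a change of density, the independent sum of Bourgain, Rosenthal and Schechtman \cite{BRS}. The main point is to control all the isometries of the completed space. We show that neither the gluing nor the completion creates new pairs of disjointly supported vectors. An isometry must therefore permute the copies of the initial space, and the gluing relations then identify it.

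\subsection{Light groups and distinguished points}
Following Megrelishvili \cite{M}, a group of isomorphisms is \emph{light} if the WOT and the SOT agree on it. A vector $x$ is \emph{distinguished} for a group $G$ if $\inf_{g\in G\setminus\{\Id\}}\|gx-x\|>0$; see \cite{FR}. A group with a distinguished point is SOT-discrete. Antunes, Ferenczi, Grivaux and Rosendal \cite{AFGR} disproved the converse with a non-light group on $c_0$, and asked whether there is an example on a reflexive space \cite[Question 8.3]{AFGR}.

Theorem \ref{main} with $p>1$ provides one in which the group is the full isometry group. A simpler form of the construction gives an example on Hilbert space (Proposition \ref{hilbert}). For $p=1$ we get an almost transitive subspace of $L_1$ whose isometry group is light, whereas that of $L_1$ is not \cite{AFGR}.

\subsection{Amenable groups}
It is observed in \cite[Section 4]{AFGR} that, in dimension greater than $1$, an SOT-discrete group of isometries with a dense orbit on the sphere is never abelian. Question 8.2 of that paper asks whether such a group can be amenable. The groups of Theorem \ref{main} are not amenable, but a different amalgam gives a positive answer.

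\begin{teor}\label{amenable}
There exist a separable infinite-dimensional Banach space $Y$ and a locally finite, SOT-discrete subgroup of $\Isom(Y)$ whose orbits are dense in $S_Y$.
\end{teor}

\section{Amalgams of subspaces of $L_p$}

Fix $1\le p<\infty$. Let $\Sp$ be the class of normed spaces, complete or not, whose finite-dimensional subspaces all embed isometrically into spaces $\ell_p^m$.

The algebraic tensor product of $V_1,\dots,V_k\in\Sp$ has a natural norm. Given finite-dimensional subspaces $F_i\subset V_i$, embed each $F_i$ isometrically into some $\ell_p^{m_i}$, and view $F_1\otimes\dots\otimes F_k$ inside $\ell_p^{m_1\cdots m_k}$. The resulting norm does not depend on the $i$-th embedding, because its $p$-th power is the sum of the $p$-th powers of the $F_i$-norms of the slices in direction $i$. Changing one embedding at a time, we see that it depends on none of them. We always use this norm, for which the tensor product belongs to $\Sp$. In particular $F\otimes\ell_p^m=\ell_p^m(F)$.

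Let $T$ be a tree. Suppose that we are given a space $V_v\in\Sp$ for each vertex $v$, and a unit vector $e_{vw}\in V_v$ for each ordered pair $(v,w)$ of adjacent vertices. We call the $e_{vw}$ the \emph{edge vectors}. For arbitrary $w\neq v$ we set $e_{vw}=e_{vv'}$, where $v'$ is the neighbour of $v$ in the direction of $w$. The \emph{amalgam} is the vector space
\[
V_T=\Big(\bigoplus_v V_v\Big)\Big/\spn\{e_{vw}-e_{wv}\,:\, v,w\text{ adjacent}\}.
\]
It is the direct limit of the amalgams $V_S$ over finite subtrees $S$. For such an $S$, define $\iota_S\colon V_S\to\bigotimes_{v\in S}V_v$ by
\[
\iota_S(z)=z\otimes\bigotimes_{w\in S\setminus\{v\}}e_{wv}\qquad(z\in V_v).
\]
This is well defined, since $e_{rv}=e_{rw}$ when $v,w$ are adjacent and $r\notin\{v,w\}$.

Suppose that $S'$ is obtained from $S$ by attaching a leaf $w$ at $v\in S$, and put $x=e_{vw}$ and $y=e_{wv}$. Then
\begin{equation}\label{leaf}
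\iota_{S'}(z)=\iota_S(z)\otimes y\quad(z\in V_S),\qquad
\iota_{S'}(z)=\iota_S(x)\otimes z\quad(z\in V_w).
\end{equation}
The ranges of these two maps meet exactly in the line spanned by $\iota_S(x)\otimes y$. By induction, every $\iota_S$ is injective, and the norms which they induce are compatible. Thus $V_T$ belongs to $\Sp$ and contains each $V_v$ isometrically. The definition involves no choice of root, so every symmetry of the data induces an isometry of $V_T$.

\begin{lemma}\label{proj}
Let $v$ be a vertex of $T$.
\begin{enumerate}[\rm(a)]
\item There is a norm-one projection $\pi_v$ of $V_T$ onto $V_v$ such that $\pi_v(V_w)\subset\R e_{vw}$ for all $w\ne v$. In particular $V_v\cap V_w\subset\R e_{vw}$.
\item If $V_v\cap V_w\neq\{0\}$, then $\R e_{rv}=\R e_{rw}$ for every vertex $r$ strictly between $v$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w\ne v$ choose a norm-one functional on $V_w$ which takes the value $1$ at $e_{wv}$. Given a finite subtree $S\ni v$, apply these functionals to the factors $w\neq v$ of $\iota_S(z)$. This defines contractions $V_S\to V_v$, which are compatible by \eqref{leaf} and have the properties required in (a).

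For (b), a non-zero vector of $V_v\cap V_w$ is a multiple of $e_{vw}$, so it belongs to the space at the next vertex on the way to $w$. Continuing, it belongs to $V_r$ for every $r$ on the path. By (a) it is then a multiple of both $e_{rv}$ and $e_{rw}$.
\end{proof}

We now assume that $p\ne2$. For real $\alpha,\beta$, the number
\[
|\alpha+\beta|^p+|\alpha-\beta|^p-2|\alpha|^p-2|\beta|^p
\]
vanishes if $\alpha\beta=0$ and has the sign of $p-2$ otherwise \cite{La}. For vectors $a,b$ of a normed space put
\[
\Delta(a,b)=\big|\,\|a+b\|^p+\|a-b\|^p-2\|a\|^p-2\|b\|^p\big|.
\]
In $\ell_p^m$ we have $\Delta(a,b)=0$ exactly when the pointwise product $ab$ is zero. More generally, if $F\in\Sp$ and $a,b\in\ell_p^m(F)$, then
\begin{equation}\label{add}
\Delta(a,b)=\sum_{i=1}^m\Delta(a_i,b_i).
\end{equation}

\begin{defin}
A \emph{disjoint pair} in a normed space $V$ is a pair $(a,b)$ of non-zero vectors with $\Delta(a,b)=0$. Its linear span is called a \emph{split plane}. A non-zero vector is \emph{regular} in $V$ if it belongs to no split plane of $V$.
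\end{defin}

\begin{lemma}\label{two}
Let $V,W\in\Sp$, and let $x\in V$ and $y\in W$ be regular unit vectors. Every disjoint pair in $V\otimes y+x\otimes W$ lies in $V\otimes y$ or in $x\otimes W$.
\end{lemma}

\begin{proof}
We may assume that $V\subset\ell_p^m$ and $W\subset\ell_p^n$, and we multiply vectors pointwise. The regularity of $x$ has two consequences.

First, multiplication by $x$ is injective on $V$: if $xv=0$ and $v\neq0$, then $(x,v)$ is a disjoint pair. In the same way, multiplication by $y$ is injective on $W$.

Second, if $v\in V\setminus\R x$, then $v^2\notin\spn\{x^2,xv\}$. Indeed, suppose that $v^2+bxv+cx^2=0$. Looking at a coordinate where $x\neq0$, we see that $t^2+bt+c$ has real roots $\lambda,\mu$. Hence $(v-\lambda x)(v-\mu x)=0$. Both factors are non-zero, so $\lambda\neq\mu$, and they form a disjoint pair whose span contains $x$. This is impossible.

Now let $a_i=v_i\otimes y+x\otimes w_i$, $i=1,2$, be a disjoint pair which lies in neither of the two subspaces. Then $\spn\{x,v_1,v_2\}$ and $\spn\{y,w_1,w_2\}$ both have dimension at least $2$, and
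\[
0=a_1a_2=v_1v_2\otimes y^2+xv_1\otimes yw_2+xv_2\otimes yw_1+x^2\otimes w_1w_2 .
\]
When a sum of four elementary tensors vanishes, the ranks of the left factors and of the right factors add up to at most $4$. By injectivity both ranks are at least $2$, so both are equal to $2$.

We may therefore write $v_i=\alpha_ix+\beta_iv$ with $v\in V\setminus\R x$, and we have $v_1v_2\in\spn\{x^2,xv\}$. The second consequence of regularity gives $\beta_1\beta_2=0$, say $\beta_2=0\neq\beta_1$. Then $a_2=x\otimes w$ with $w\in W\setminus\{0\}$, and
\[
0=a_1a_2=xv_1\otimes yw+x^2\otimes w_1w .
\]
Since $xv_1$ and $x^2$ are linearly independent, $yw=0$. Hence $w=0$, a contradiction.
\end{proof}

\begin{prop}\label{split}
Suppose that every edge vector $e_{vw}$ is regular in $V_v$. Then:
\begin{enumerate}[\rm(a)]
\item every split plane of $V_T$ is contained in some $V_v$;
\item a non-zero vector of a split plane of $V_T$ belongs to only one $V_v$;
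\item a vector which is regular in $V_v$ is regular in $V_T$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (a) implies the other two. Indeed, let $z\ne0$ belong to a split plane of $V_w$. If $z$ also belonged to $V_v$ with $v\neq w$, it would be a multiple of $e_{wv}$ by Lemma \ref{proj}, and $e_{wv}$ is regular in $V_w$.

It is enough to prove (a) for finite trees, and we do so by adding one leaf at a time. In the notation of \eqref{leaf}, the vector $x$ is regular in $V_S$ by (c) for $S$, and $y$ is regular in $V_w$. By Lemma \ref{two}, every disjoint pair of $V_{S'}$ lies in $V_S$ or in $V_w$.
\end{proof}

\section{Disjoint pairs in the completion}

Disjointness is not stable under perturbation, so a completion could contain disjoint pairs which are far from those of the original space. The following property prevents this.

\begin{defin}
A finite-dimensional subspace $F$ of $V\in\Sp$ is \emph{fibred} in $V$ if, for every finite-dimensional $F'$ with $F\subset F'\subset V$, there exist a linear isometric embedding $J\colon F'\to F\otimes\ell_p^m$ and a unit vector $c\in\ell_p^m$ such that $Jz=z\otimes c$ for all $z\in F$. The space $V$ is \emph{exhausted} if each of its finite subsets is contained in a fibred subspace.
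\end{defin}

Every line in $V\in\Sp$ is fibred, and every finite-dimensional space in $\Sp$ is exhausted.

\begin{lemma}\label{fibred}
Let $S$ be a finite subtree of $T$. For $v\in S$, let $F_v$ be a fibred subspace of $V_v$ which contains $e_{vw}$ for all $w\in S\setminus\{v\}$. Then $F=\sum_{v\in S}F_v$ is fibred in $V_T$.

In particular, a subspace which is fibred in some $V_v$ is fibred in $V_T$, and $V_T$ is exhausted if all the $V_v$ are.
\end{lemma}

\begin{proof}
It suffices to consider $F'=\sum_{v\in S'}F'_v$, where $S'\supset S$ is a finite subtree and each $F'_v\subset V_v$ is finite-dimensional, contains $e_{vw}$ for $w\in S'\setminus\{v\}$, and contains $F_v$ if $v\in S$. For $w\in S'\setminus S$ put $F_w=\R e_{wr}$, where $r\in S$; this does not depend on $r$.

For every $w\in S'$ choose $J_w\colon F'_w\to F_w\otimes\ell_p^{m_w}$ and $c_w$ as in the definition, and put $m=\prod_w m_w$. Then
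\[
J=\bigotimes_{w\in S'}J_w\colon\ \bigotimes_{w\in S'} F'_w\longrightarrow\Big(\bigotimes_{w\in S'} F_w\Big)\otimes\ell_p^m
\]
is isometric. On $\bigotimes F_w$, which contains $\iota_{S'}(F)$, it acts by tensoring with $c=\bigotimes c_w$.

It remains to check that $J\iota_{S'}(z)\in\iota_{S'}(F)\otimes\ell_p^m$ when $z\in F'_v$ and $v\in S'$. Let $r$ be the vertex of $S$ nearest to $v$. For each $w\neq r$, the map $J_w$ sends the $w$-th factor of $\iota_{S'}(z)$ into $\R e_{wr}\otimes\ell_p^{m_w}$. If $w\in S$, this is because that factor is $e_{wr}\in F_w$. If $w\notin S$, it is because $F_w=\R e_{wr}$. Hence $J\iota_{S'}(z)\in\iota_{S'}(F_r)\otimes\ell_p^m$.
\end{proof}

\begin{prop}\label{completion}
Let $p\neq2$, let $V\in\Sp$ be exhausted, and let $X$ be its completion. Every disjoint pair in $X$ is a limit of disjoint pairs in $V$.
\end{prop}

\begin{proof}
We give pairs of vectors the $\ell_p$-sum norm. Let $(a,b)$ be a disjoint pair in $X$, and let $\eta>0$. Choose a fibred subspace $F$ of $V$ and $(a^0,b^0)\in F^2$ at distance less than $\eta$ from $(a,b)$.

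Let $\delta>0$. Any $(a',b')\in V^2$ close enough to $(a,b)$ is at distance less than $\eta$ from $(a^0,b^0)$ and satisfies $\Delta(a',b')<\delta$. Take $J$ and $c$ for the space $F+\spn\{a',b'\}$, and write $Ja'=(a_i)_{i\le m}$ and $Jb'=(b_i)_{i\le m}$, with $a_i,b_i\in F$. By \eqref{add},
\[
\sum_{i=1}^m\left(\frac{\|a_i-c_ia^0\|^p+\|b_i-c_ib^0\|^p}{\eta^p}+\frac{\Delta(a_i,b_i)}{\delta}\right)<2=2\sum_{i=1}^m|c_i|^p .
\]
So the $i$-th term on the left is less than $2|c_i|^p$ for some $i$. Then $c_i\neq0$, the pair $(a_i/c_i,b_i/c_i)\in F^2$ is within $2\eta$ of $(a^0,b^0)$, and the value of $\Delta$ at this pair is less than $2\delta$.

The space $F$ is finite-dimensional and does not depend on $\delta$. Letting $\delta$ tend to $0$, we obtain by compactness a pair in $F^2$ at which $\Delta$ vanishes, within $3\eta$ of $(a,b)$. For small $\eta$, both of its entries are non-zero.
\end{proof}

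\section{Construction of the space}\label{construction}

Fix $p\ne2$ and a countable group $H$. We start from the $3$-dimensional space
\[
E=\Big\{\xi\in\R^4:\ \sum_{i=1}^4\xi_i=0\Big\},\qquad\|\xi\|^p=\sum_{i=1}^4 i\,|\xi_i|^p ,
\]
which belongs to $\Sp$. Let $d_{ij}$ be the difference of the $i$-th and $j$-th coordinate vectors of $\R^4$. Up to scalars, the disjoint pairs of $E$ are the pairs $(d_{ij},d_{kl})$ with $\{i,j,k,l\}=\{1,2,3,4\}$. Thus $E$ has exactly three split planes $P_1,P_2,P_3$. Any two of them meet in a line and span $E$.

\begin{lemma}\label{block}
$\Isom(E)=\{-\Id,\Id\}$.
\end{lemma}

\begin{proof}
An isometry $A$ of $E$ permutes the six lines $\R d_{ij}$. Three of these lines are coplanar exactly when they lie in one of the four planes $\{\xi_i=0\}$, so $A$ permutes these planes. Hence $(A\xi)_{\rho(i)}=\lambda_i\xi_i$ for some permutation $\rho$ and scalars $\lambda_i$. Since $\sum\lambda_i\xi_i=0$ on $E$, all the $\lambda_i$ are equal to some $\lambda$. Testing $A$ on $d_{ij}$ gives $|\lambda|^p(\rho(i)+\rho(j))=i+j$ for $i\ne j$. Summing these equalities yields $|\lambda|=1$, and it follows that $\rho$ is the identity.
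\end{proof}

Fix a basis $h,x,x'$ of $E$ in which $h$ and $x$ are regular unit vectors.

Consider the star with one leaf for each $s\in H$. Put $\R$ at the centre, with all edge vectors equal to $1$, and put a copy $sE$ of $E$ at the leaf $s$, with the copy of $h$ as edge vector. Let $V_0$ be the amalgam, and identify $E$ with the copy indexed by $1$. The group $G_0=H$ acts isometrically on $V_0$ by permuting the leaves. It fixes $h$, and the vectors $h$, $sx$, $sx'$ ($s\in H$) form an algebraic basis of $V_0$.

Choose distinct numbers $\lambda_s>0$, $s\in H\setminus\{1\}$, and set
\[
z_{s,r}=x+\lambda_s\,rx'\qquad(s,r\in H\setminus\{1\}).
\]
These vectors will record the multiplication of $H$. There are none if $H$ is trivial.

We shall define spaces $V_0\subset V_1\subset\cdots$, unit vectors $u_n\in V_n$, and compatible isometric actions on $V_n$ of the groups
\[
G_n=H*\langle t_0\rangle*\dots*\langle t_{n-1}\rangle,
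\]
where each $t_k$ has infinite order and $t_kx=u_k$. Call the line $\R z_{s,r}$ \emph{used} at stage $n$ if it contains one of $u_0,\dots,u_{n-1}$. The following properties will hold for every $n$.
\begin{enumerate}[(P1)]
\item $V_n\in\Sp$ is exhausted, and is spanned by the spaces $gE$, $g\in G_n$.
\item Every split plane of $V_n$ lies in some $gE$. A non-zero vector of a split plane belongs to $gE$ for only one $g\in G_n$.
\item There is a norm-one projection $\pi_n$ of $V_n$ onto $E$, extending the previous ones, such that $\dim\pi_n(gE)\le1$ for all $g\in G_n\setminus\{1\}$.
\item The vectors $x$ and $z_{s,r}$ are regular in $V_n$, and the lines which they span have trivial stabilizers in $G_n$. The stabilizer of $\R h$ is $H$.
\item Only lines of the form $\R z_{s,s}$ are used. The $G_n$-orbit of an unused line $\R z_{s,r}$ contains neither $\R x$ nor any other line $\R z_{s',r'}$.
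\end{enumerate}
For $n=0$, these follow from Lemmas \ref{proj} and \ref{fibred}, Proposition \ref{split}, and the description of a basis of $V_0$. Note that $z_{s,r}$ is regular because it lies in no single copy of $E$.

Suppose that stage $n$ has been constructed. We allow two kinds of unit vector $u_n\in V_n$:
\begin{enumerate}[(I)]
\item a regular vector such that $\R u_n$ has trivial stabilizer and is in the $G_n$-orbit of none of the lines $\R x$, $\R z_{s,r}$;
\item the normalization of some $z_{s,s}$ whose line is unused.
\end{enumerate}
In both cases $u_n$ is regular, and $\R u_n$ and $\R x$ have trivial stabilizers and different orbits.

Vectors of kind (I) are dense in the unit sphere of $V_n$. To see this, let $F\supset E$ be a finite-dimensional subspace. We have to avoid countably many lines, the countably many split planes $gP_j$, and the spaces $\ker(g\pm\Id)$ for $g\in G_n\setminus\{1\}$. Each of these meets $F$ in a proper subspace; for the kernels, this is because they do not contain $x$. The complement of their union is therefore dense in $F$.

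Let $G_{n+1}=G_n*\langle t_n\rangle$, and let $T$ be the associated Bass--Serre tree \cite{Se}. Its vertices are the cosets $gG_n$, and each $g\in G_{n+1}$ is an edge from $gG_n$ to $gt_nG_n$. At the vertex $gG_n$ we put the summand $gV_n$ of the induced module $\R[G_{n+1}]\otimes_{\R[G_n]}V_n$, normed as a copy of $V_n$. The two edge vectors of the edge $g$ are
\[
gu_n\in gV_n\qquad\text{and}\qquad gt_nx\in gt_nV_n .
\]
Let $V_{n+1}$ be the amalgam. The data are invariant under $G_{n+1}$, which therefore acts isometrically on $V_{n+1}$, and $t_nx=u_n$. We identify $V_n$ with the space at the vertex $G_n$.

\begin{lemma}\label{lines}
Let $\ell,\ell'$ be lines in $V_n$, and suppose that $g\ell=\ell'$ for some $g\in G_{n+1}\setminus G_n$. Then one of them is in the $G_n$-orbit of $\R x$, and the other is in the $G_n$-orbit of $\R u_n$.
\end{lemma}

\begin{proof}
At the vertex $G_n$, the outgoing edges carry the vectors $ku_n$ and the incoming edges carry the vectors $kx$, for $k\in G_n$. These span pairwise distinct lines, and by translation the same is true at every vertex. Since $\ell'\subset V_n\cap gV_n$, Lemma \ref{proj} shows that the vertices $G_n$ and $gG_n$ are adjacent, and that $\ell'$ is spanned by the common edge vector. The edge is outgoing at one end and incoming at the other, which gives the conclusion.
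\end{proof}

We now check the five properties at stage $n+1$. Property (P1) follows from Lemma \ref{fibred}. All edge vectors are regular, so Proposition \ref{split} gives (P2) and the regularity statement in (P4). For (P3), compose $\pi_n$ with the projection onto $V_n$ given by Lemma \ref{proj}.

Since $\R x$ and $\R u_n$ have different $G_n$-orbits, Lemma \ref{lines} shows that no line of $V_n$ acquires a larger stabilizer. This completes (P4). Finally, a line $\R z_{s,r}$ which is unused at stage $n+1$ is in neither of these two orbits. By Lemma \ref{lines}, its $G_{n+1}$-orbit contains no line of $V_n$ outside its $G_n$-orbit, and (P5) follows.

Each $V_n$ has countable dimension, so it is separable. By the usual bookkeeping we may choose the $u_n$ so that every line $\R z_{s,s}$ is eventually used, and so that $\{u_n\}$ is dense in the unit sphere of $V=\bigcup_nV_n$.

Let $X$ be the completion of $V$, and let $G=\bigcup_nG_n\cong H*\mathbb F_\infty$. Then $G$ acts isometrically on $X$, and the $\pi_n$ extend to a norm-one projection $\pi$ of $X$ onto $E$ with
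\begin{equation}\label{rank}
\dim\pi(gE)\le1\qquad(g\in G\setminus\{1\}).
\end{equation}
By Lemma \ref{fibred}, a subspace which is fibred in $V_n$ is fibred in all later $V_m$, hence in $V$. So $V$ is exhausted. Properties (P2) and (P4) pass to $V$ and $G$, and (P5) gives
\begin{equation}\label{code}
\R z_{s,r}\text{ is in the $G$-orbit of }\R x\quad\Longleftrightarrow\quad r=s.
\end{equation}

\section{The isometries of the space}

We first locate all the disjoint pairs of $X$.

\begin{lemma}\label{pairs}
Every split plane of $X$ is contained in $gE$ for some $g\in G$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a disjoint pair of unit vectors in $E$, and let $a',b'\in gE$ with $g\ne1$. By \eqref{rank}, there are $\alpha,\beta$ with $\max(|\alpha|,|\beta|)=1$ and $\pi(\alpha a'+\beta b')=0$. Therefore
\[
1\le\|\alpha a+\beta b\|=\|\pi(\alpha(a-a')+\beta(b-b'))\|\le\|a-a'\|+\|b-b'\|.
\]
By translation, normalized disjoint pairs which lie in different copies of $E$ are uniformly separated.

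By Proposition \ref{completion} and (P2), a normalized disjoint pair of $X$ is a limit of normalized disjoint pairs lying in spaces $g_kE$. The sequence $(g_k)$ must be eventually constant, and each $gE$ is closed.
\end{proof}

\begin{prop}\label{rigid}
Every linear isometry $U$ from $X$ into $X$ is of the form $\pm g$ with $g\in G$.
\end{prop}

\begin{proof}
Let $g\in G$. The spaces $UgP_1$ and $UgP_2$ are split planes, so each lies in a copy of $E$ by Lemma \ref{pairs}. They share a non-zero vector, so by (P2) they lie in the same copy, say $\sigma(g)E$. Hence $U(gE)=\sigma(g)E$. By Lemma \ref{block} there is a sign $\varepsilon(g)$ such that
\begin{equation}\label{frame}
Ug\xi=\varepsilon(g)\sigma(g)\xi\qquad(\xi\in E).
\end{equation}
The spaces $gE$ are pairwise distinct by \eqref{rank}, so $\sigma$ is injective. Consider the subgroup
\[
K=\{k\in G:\ \sigma(gk)=\sigma(g)k\text{ and }\varepsilon(gk)=\varepsilon(g)\text{ for all }g\in G\}.
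\]
If $G_n\subset K$, then \eqref{frame} and (P1) give
\begin{equation}\label{Vn}
Ugz=\varepsilon(g)\sigma(g)z\qquad(g\in G,\ z\in V_n).
\end{equation}
We prove by induction that $G_n\subset K$ for all $n$.

Let $s\in H\setminus\{1\}$ and $g\in G$, and put $r=\sigma(g)^{-1}\sigma(gs)\ne1$. Since $gsh=gh$, formula \eqref{frame} yields $\varepsilon(gs)\,rh=\varepsilon(g)h$. By (P4) we have $r\in H$. Thus $rh=h$ and $\varepsilon(gs)=\varepsilon(g)$. Applying \eqref{frame} again,
\[
Ugz_{s,s}=Ugx+\lambda_sUgsx'=\varepsilon(g)\sigma(g)z_{s,r}.
\]
On the other hand, $gz_{s,s}$ is a multiple of a translate of $x$. By \eqref{frame}, so is its image under $U$. Now \eqref{code} forces $r=s$. This proves that $G_0=H\subset K$.

Suppose that $G_n\subset K$. For every $g\in G$, formulas \eqref{frame} and \eqref{Vn} give
\[
\varepsilon(gt_n)\sigma(gt_n)x=Ugt_nx=Ugu_n=\varepsilon(g)\sigma(g)u_n=\varepsilon(g)\sigma(g)t_nx .
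\]
Since $\R x$ has trivial stabilizer, $\sigma(gt_n)=\sigma(g)t_n$ and $\varepsilon(gt_n)=\varepsilon(g)$. Hence $t_n\in K$ and $G_{n+1}\subset K$.

Taking $g=1$ in \eqref{Vn}, we conclude that $U=\varepsilon(1)\sigma(1)$ on $V$, and therefore on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ is separable, infinite-dimensional and finitely representable in $\ell_p$. Every separable space which is finitely representable in $\ell_p$ is isometric to a subspace of $L_p$ (see \cite{AK}).

The orbit of $x$ contains all the vectors $u_n=t_nx$, so it is dense in $S_X$. Since $G$ acts by isometries, every orbit is then dense in $S_X$. This proves (a). Proposition \ref{rigid} gives (c), and shows that the natural homomorphism from $\{-1,1\}\times G$ to $\Isom(X)$ is onto. It is injective because $\R x$ has trivial stabilizer.

Finally, the function $\tau(U)=\operatorname{tr}(\pi U|_E)$ is WOT-continuous, and $\tau(\pm\Id)=\pm3$. If $g\neq1$, then $\pi g|_E$ is a contraction of rank at most one by \eqref{rank}, so $|\tau(\pm g)|\le1$. Hence $\Id$ is WOT-isolated in $\Isom(X)$. By translation, so is every other element.
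\end{proof}

\begin{cor}\label{cor}
Let $X$ be the space constructed above.
\begin{enumerate}[\rm(a)]
\item $\Isom(X)$ is a countable maximal bounded subgroup of $\mathrm{GL}(X)$.
\item $\Isom(X)$ is light and SOT-discrete, and has no distinguished point.
\item If $p>1$, then $X$ is uniformly convex. If $p=1$, then $X$ has no isometry invariant strictly convex renorming.
\end{enumerate}
\end{cor}

\begin{proof}
An equivalent norm which is invariant under $G$ is constant on a dense subset of $S_X$, so it is a multiple of the original norm. This gives (a), because every bounded group preserves some equivalent norm. It also gives (c): for $p=1$ the split planes are isometric to $\ell_1^2$, while for $p>1$ the space $L_p$ is uniformly convex.

Both operator topologies are discrete on $\Isom(X)$, so the group is light. The orbit of a unit vector $z$ is dense in a sphere without isolated points, so it contains points different from $z$ and arbitrarily close to $z$. Thus $z$ is not distinguished.
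\end{proof}

The part of the construction which does not involve disjointness also works for $p=2$.

\begin{prop}\label{hilbert}
The orthogonal group of $\ell_2$ contains an SOT-discrete free subgroup with dense orbits on the unit sphere. This subgroup has no distinguished point.
\end{prop}

\begin{proof}
Let $p=2$, let $V_0=E$ be a Euclidean space of dimension $3$ with a unit vector $x$, and let $G_0$ be trivial. Form the amalgams $V_n$ as in Section \ref{construction}, asking only that the unit vectors $u_n$ be dense in the end. The completion is a separable infinite-dimensional Hilbert space, on whose sphere $\mathbb F_\infty$ has dense orbits. Property (P3) uses only Lemma \ref{proj}, so it still holds. The function $\tau$ then shows that the action is faithful and discrete. The last assertion follows as in Corollary \ref{cor}.
\end{proof}

\section{A discrete amenable group with dense orbits}

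To keep the groups finite, we replace the Bass--Serre tree by a finite quotient and glue only approximately. Finite quotients of free products are used in a similar way to extend partial isometries of finite metric spaces; see \cite{Pe,Ro}. What we need in addition is a lower bound for the displacement of every new element.

\begin{lemma}\label{finite}
Let a finite group $K$ act isometrically on a finite-dimensional normed space $V$. Let $z_1,z_2\in V$ satisfy
\[
\|\alpha z_1+\beta z_2\|\ge\max(|\alpha|,|\beta|)\qquad(\alpha,\beta\in\R).
\]
Let $x,u\in S_V$ and $m\ge1$ be an integer. There exist a finite group $L\supsetneq K$, and an isometric action of $L$ on a finite-dimensional normed space $W\supsetneq V$ extending that of $K$, such that:
\begin{enumerate}[\rm(a)]
\item $\|tx-u\|\le1/m$ for some $t\in L$;
\item $\max_{i}\|gz_i-z_i\|\ge1/2$ for every $g\in L\setminus K$.
\end{enumerate}
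\end{lemma}

\begin{proof}
Let $\Gamma=K*\langle t\rangle$ act on its Bass--Serre tree, described in Section \ref{construction}. The tree is locally finite and the vertex stabilizers are finite. So only finitely many elements of $\Gamma$ move the vertex $K$ by a distance of at most $2m$. The group $\Gamma$ is residually finite, being a free product of residually finite groups \cite{Gr}. Hence it has a normal subgroup $N$ of finite index which contains none of these elements except $1$. By normality, every non-trivial element of $N$ moves every vertex by more than $2m$.

Put $L=\Gamma/N$, which contains $K$ as a proper subgroup. The quotient graph has vertex set $L/K$, with an edge from $gK$ to $gtK$ for each $g\in L$. It has no cycle of length at most $2m$, loops and double edges included. Consequently, every vertex at distance at most $m$ from the root $K$ is joined to the root by a unique geodesic. Moreover, every edge with an endpoint at distance less than $m$ lies on one of these geodesics.

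Let $W=\R[L]\otimes_{\R[K]}V=\bigoplus_{gK}gV$, and regard each $gV$ as a normed copy of $V$. As before, the edge $g$ carries the unit vectors $gu\in gV$ and $gtx\in gtV$. Give $W$ the norm whose dual ball is
\[
B=\{\phi\in W^*:\ \|\phi|_{gV}\|\le1\text{ and }|\phi(gtx-gu)|\le1/m\text{ for all }g\in L\}.
\]
This norm is $L$-invariant, satisfies (a), and is dominated on $V$ by the original norm.

We claim that every $\psi\in V^*$ with $\|\psi\|\le1$ extends to some $\phi\in B$. Define $\phi$ vertex by vertex, moving away from the root. Consider a vertex $v$ at distance $j$, where $1\le j\le m$. The last edge of its geodesic carries a vector $a$ at the preceding vertex and a vector $b$ at $v$. On the space at $v$, let $\phi$ be a norming functional of $b$ multiplied by
\[
\operatorname{sgn}(\phi(a))\,\max\{|\phi(a)|-1/m,\,0\}.
\]
Then $|\phi(a)-\phi(b)|\le1/m$. By induction, $\phi$ has norm at most $1-j/m$ at $v$, so it vanishes at distance $m$. Set $\phi=0$ at all remaining vertices. All the conditions defining $B$ hold, which proves the claim. In particular $V$ embeds isometrically into $W$.

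Now let $g\in L\setminus K$. If $gK$ is at distance at most $m$ from the root, let $a\in V$ be the vector carried at the root by the first edge of its geodesic. Otherwise let $a$ be any unit vector of $V$. Whenever $\psi(a)=0$, the extension $\phi$ vanishes on $gV$.

One of $z_1,z_2$ is at distance at least $1/2$ from $\R a$. Otherwise some combination $\alpha z_1+\beta z_2$ with $\max(|\alpha|,|\beta|)=1$ would have norm less than $1$. By the Hahn--Banach theorem, there are $i$ and a norm-one $\psi\in V^*$ with $\psi(a)=0$ and $\psi(z_i)\ge1/2$. Then $\|z_i-gz_i\|\ge\phi(z_i-gz_i)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
Start with the trivial group acting on the Euclidean plane, with an orthonormal basis $z_1,z_2$, and put $x=z_1$. Apply Lemma \ref{finite} repeatedly, keeping $x,z_1,z_2$ fixed and taking $m=n$ at step $n$. Choose the vectors $u$ so that, for each space constructed, every member of a countable dense subset of its sphere is chosen infinitely often.

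Let $Y$ be the completion of the union of the spaces, and let $G$ be the union of the groups. Then $Y$ is separable and infinite-dimensional, and $G$ is locally finite, hence amenable. By (a), the orbit of $x$ is dense in $S_Y$, and so all orbits are. By (b), every $g\neq1$ moves $z_1$ or $z_2$ by at least $1/2$. The action is therefore faithful, and its image is SOT-discrete.
\end{proof}

\section{Questions and comments}

In Theorem \ref{amenable} we have no control over the isometries outside the given subgroup. The proof of Theorem \ref{main}, on the other hand, depends on exact gluing along trees, and this produces free subgroups. It is natural to ask whether the two results can be combined.

\begin{ques}
Is there an infinite-dimensional almost transitive space whose full isometry group is countable and amenable?
\end{ques}

The approximate gluing of Lemma \ref{finite} does not preserve Euclidean norms, so we also leave open the amenable version of Proposition \ref{hilbert}.

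\begin{ques}
Can an SOT-discrete amenable group of isometries of $\ell_2$ have a dense orbit on the unit sphere?
\end{ques}

Finally, we have not determined the isomorphic type of the spaces of Theorem \ref{main}.

\begin{ques}
Does $L_p$ admit an equivalent almost transitive norm with only countably many isometries?
\end{ques}

For $p=2$, a positive answer would give a non-Euclidean almost transitive norm on Hilbert space. Passing to an ultrapower, it would answer the isometric part of Mazur's problem, as formulated in \cite{CFR}, in the negative.

\end{document}
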